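\documentclass[11pt]{article}
\usepackage[textwidth=480pt,textheight=650pt,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Brownian scaling limit for\\ weakly self-avoiding walk on a high-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Michta proved that weakly self-avoiding walk of length $o(V^{1/2})$, on a discrete torus of volume $V$ in dimension $d>4$, converges to Brownian motion on the continuum torus, with the diffusion constant of the walk on $\Z^d$. That proof rests on the Michta--Slade asymptotic formula for the torus partition function, which in turn needs a lace expansion on the torus and the near-critical decay of the two-point function. We give a short proof that uses none of these and starts from classical facts on $\Z^d$. Its main step is an elementary Fourier estimate, which shows that a walk of length $o(V^{1/2})$ is unlikely to close a loop around the torus.
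\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

The weakly self-avoiding walk (WSAW) is a nearest-neighbour walk whose weight is reduced by a fixed factor for each self-intersection. On $\Z^d$ with $d>4$ its behaviour has long been understood. Brydges and Spencer \cite{BS85} invented the lace expansion to show that, for weak repulsion, the endpoint is diffusive and asymptotically Gaussian. For the strictly self-avoiding walk, convergence to Brownian motion was proved by Slade \cite{Slad89} for large $d$ and by Hara and Slade \cite{HS92a,HS92b} for all $d\ge5$.

On a torus with $V$ vertices, the birthday problem suggests that the finite volume should not matter for walks much shorter than $V^{1/2}$. This was confirmed in three stages. Slade \cite{Slad23} bounded the near-critical two-point function on $\Z^d$ and deduced a plateau for the torus two-point function. Michta and Slade \cite{MS23} used these bounds to compare the lace expansions on the torus and on $\Z^d$, and then applied a Tauberian theorem to show that the two partition functions are asymptotically equal for lengths $o(V^{1/2})$. From that result, Michta \cite{Mich22} derived the Brownian scaling limit on the torus.

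This note proves Michta's theorem directly from the classical theory on $\Z^d$. The first two stages are replaced by a union bound and the half-page Lemma~\ref{lem:loop}.

\subsection{Notation}

The relation $f\prec g$ stands for $f\le Cg$, where $C$ may depend on $d$ and on the repulsion parameter $\beta$. If $f\prec g$ and $g\prec f$ then $f\asymp g$, and if $f/g\to1$ then $f\sim g$. The Euclidean norm is $|\cdot|$, and $a\wedge b=\min\{a,b\}$. For a summable function $h$ on $\Z^d$, its $\ell^1$ norm is $\|h\|_1$, its $j$-fold convolution is $h^{*j}$, and $\hat h(k)=\sum_xh(x)e^{ik\cdot x}$.

\subsection{The weakly self-avoiding walk}

Let $\Wcal_n$ be the set of nearest-neighbour paths $\omega=(\omega(0),\dots,\omega(n))$ in $\Z^d$ with $\omega(0)=0$. For $\beta\in(0,1)$, put
\begin{equation}
U_{st}=-\mathbf 1\{\omega(s)=\omega(t)\},\qquad
K[a,b]=\prod_{a\le s<t\le b}(1+\beta U_{st}),\qquad
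c_n=\sum_{\omega\in\Wcal_n}K[0,n].
\end{equation}
The WSAW measure $\P_n$ gives mass $K[0,n]/c_n$ to $\omega$, and $\E_n$ is its expectation. The same formulas on the torus $\T_r^d=(\Z/r\Z)^d$, with $r\ge3$ and volume $V=r^d$, define $c_n^\T$, $\P_n^\T$ and $\E_n^\T$.

On $\Z^d$, let $c_n(x)$ be the contribution to $c_n$ of the walks ending at $x$, and let $G_z(x)=\sum_{n\ge0}c_n(x)z^n$. We also need
\begin{equation}
J[a,b]=\sum_\Gamma\prod_{st\in\Gamma}\beta U_{st},
\end{equation}
where $\Gamma$ runs over the sets of integer pairs $s<t$ whose open real intervals $(s,t)$ have union $(a,b)$. In particular $J[a,a]=1$.

We quote four standard facts about the walk on $\Z^d$, and nothing else about the model. For $d>4$ and sufficiently small $\beta>0$, there are constants $\mu,D>0$ for which the following hold.
\begin{enumerate}
\item[(F1)] \emph{Growth:} $c_n\asymp\mu^n$.
\item[(F2)] \emph{Diffusive endpoint:} $\E_n|\omega(n)|^2\sim Dn$, and $\E_ne^{iu\cdot\omega(n)/\sqrt n}\to e^{-D|u|^2/(2d)}$ uniformly for $u$ in bounded subsets of $\R^d$.
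\item[(F3)] \emph{Infrared bound:} $|\hat G_z(k)|\prec|k|^{-2}$ uniformly in $0\le z<\mu^{-1}$ and $k\in[-\pi,\pi]^d$.
\item[(F4)] \emph{Summability:} the numbers $p_\ell=\mu^{-\ell}\sum_{\omega\in\Wcal_\ell}|J[0,\ell]|$ satisfy $\sum_{\ell\ge0}(\ell+1)p_\ell<\infty$.
\end{enumerate}
For (F1) and (F2) see \cite{BS85,HHS98}. A short proof of (F3) is in \cite[Proposition~3.1 and Section~3.3]{Slad22}; the bound is trivial for $z$ away from $\mu^{-1}$. Fact (F4) is the basic diagrammatic estimate of \cite[Section~5]{BS85}; see also \cite[Theorem~6.2.9]{MS93}.

\subsection{Main result}

Let $\T^d=(\R/\Z)^d$. Given an $n$-step walk $\omega$ on $\T_r^d$, define a path $X^{(n)}$ in $\T^d$ by $X^{(n)}_{j/r^2}=\omega(j)/r$ for $0\le j\le n$. It moves linearly along each step and is constant after time $n/r^2$. Let $B$ be Brownian motion in $\R^d$ started at $0$, with $B_1$ of covariance $(D/d)I$, so that $\E|B_1|^2=D$. When $T=\infty$, the interval $[0,T]$ means $[0,\infty)$. Spaces of continuous paths carry the topology of uniform convergence on compact time intervals.\footnote{For $T=\infty$ this is the convergence established in \cite{Mich22}, where the proof proceeds by restriction to compact intervals, although the set-up there mentions the supremum norm. Convergence in the supremum norm on $[0,\infty)$ is impossible. The functional $x\mapsto\limsup_{s,t\to\infty}\operatorname{dist}(x_s,x_t)$ is bounded and continuous in that norm, vanishes at $X^{(n)}$, and is almost surely positive at $B\bmod1$.}

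\begin{theorem}[Michta \cite{Mich22}]
\label{thm:main}
Let $d>4$ and let $\beta>0$ be sufficiently small. Suppose that $n=n_r$ satisfies $n=o(V^{1/2})$ and $n/r^2\to T\in(0,\infty]$ as $r\to\infty$. Then, for every bounded continuous function $f$ on the space of continuous paths $[0,T]\to\T^d$ started at $0$,
\begin{equation}
\lim_{r\to\infty}\E_n^\T f(X^{(n)})=\E f\big((B_t\bmod1)_{t\in[0,T]}\big).
\end{equation}
\end{theorem}

The torus enters the proof only through the next proposition. Since $r\ge3$, reduction modulo $r$ is a bijection from $\Wcal_n$ to the $n$-step torus walks from $0$. We use it to regard $\P_n^\T$ as a measure on $\Wcal_n$.

\begin{prop}
\label{prop:tv}
Let $d>4$ and let $\beta>0$ be sufficiently small. For all $n\ge1$ and $r\ge3$,
\begin{equation}
\label{e:tv}
\sum_{\omega\in\Wcal_n}\big|\P_n^\T(\omega)-\P_n(\omega)\big|\prec\frac{n^2}{V}+\frac{n}{V^{1/2}}.
\end{equation}
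\end{prop}

\subsection{Discussion}

The two models weight a walk differently only if it closes a loop around the torus. Such a loop has at most $n=o(V^{1/2})$ possible starting times, so it suffices to bound the probability of a loop starting at a given time by $O(V^{-1/2})$. This is weaker than the sharp bound provided by the near-critical estimate of \cite{Slad23}, and it needs no pointwise decay of $G_z$. We cut the loop into $d+1$ pieces, apply the mean-square displacement to one of them, and apply the infrared bound to the others. Together with the fact that the loop has at least $r$ steps, this gives exactly the order $r^{-d/2}=V^{-1/2}$.

Several ideas come from earlier work. Unfolding a torus walk and estimating its extra intersections by a first moment is the method used for the plateau lower bound in \cite{Slad23}; see \cite{Liu23} for the strictly self-avoiding case. Both papers rely on near-critical decay. Inequality \eqref{e:many} below is an iterated form of the familiar bound $\partial_z(zG_z)\le G_z*G_z$. Section~\ref{sec:proof} follows the method of \cite{Slad89} and \cite[Section~6.6]{MS93}, namely the identity \eqref{e:KJK} for finite-dimensional distributions and a two-increment moment bound for tightness. In \cite{Mich22}, the convergence of finite-dimensional distributions on $\Z^d$ is quoted, and \eqref{e:KJK} is then used to pass to an initial segment of the walk. Here one induction does both jobs. Of our four inputs, only (F3) is not used directly in \cite{Mich22}, and it is already an ingredient of \cite{Slad23}.

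The proof of Proposition~\ref{prop:tv} also bounds $1-c_n^\T/c_n$ by a multiple of the right-hand side of \eqref{e:tv}. It thus reproves that $c_n^\T\sim c_n$ for $n=o(V^{1/2})$, though without the finer error term of \cite{MS23}. Finally, the smallness of $\beta$ is used only through (F1)--(F4). These also hold for $\beta=1$ and $d\ge5$ (see \cite{HS92a,HS92b} and \cite[Chapter~6]{MS93}), so the same proof gives Theorem~\ref{thm:main} for the strictly self-avoiding walk.

\section{Scaling limit on the torus}

\subsection{Set-up}

We record three elementary tools. First, cut a walk at times $0=m_0\le m_1\le\dots\le m_q=n$. Each factor of $K$ lies in $[0,1]$, so
\begin{equation}
\label{e:sub}
K[0,n]\le\prod_{j=1}^qK[m_{j-1},m_j].
\end{equation}
Let $\omega_j$ be the $j$th piece, translated to start at $0$. By \eqref{e:sub} and (F1), for $q\le4$ and nonnegative functions $f_j$,
\begin{equation}
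\label{e:cut}
\E_n\prod_{j=1}^qf_j(\omega_j)\prec\prod_{j=1}^q\E_{m_j-m_{j-1}}f_j.
\end{equation}

Second, for $0\le m\le n$ we have the identity \cite[Lemma~5.2.5]{MS93}
\begin{equation}
\label{e:KJK}
K[0,n]=\sum_{a,b}K[0,a]\,J[a,b]\,K[b,n],
\end{equation}
where either $0\le a<m<b\le n$ or $a=b=m$. To check it, expand $K[0,n]$ as a sum of $\prod_{st\in\Gamma}\beta U_{st}$ over all sets $\Gamma$ of pairs. Group the terms according to the component $(a,b)$ of $\bigcup_{st\in\Gamma}(s,t)$ that contains $m$, taking $a=b=m$ if there is none.

Third, let $\Lambda=\frac{2\pi}{r}\Z^d\cap(-\pi,\pi]^d$. Since $V^{-1}\sum_{k\in\Lambda}e^{ik\cdot x}$ is the indicator of $r\Z^d$, every summable $h$ on $\Z^d$ satisfies
\begin{equation}
\label{e:poisson}
\sum_{x\in r\Z^d}h(x)=\frac1V\sum_{k\in\Lambda}\hat h(k).
\end{equation}

\subsection{Reduction of proof}

In this section we prove Proposition~\ref{prop:tv}, which reduces the theorem to a statement on $\Z^d$. The normalised weight of the $m$-step loops around the torus is
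\[
w_m=\mu^{-m}\sum_{x\in r\Z^d\setminus\{0\}}c_m(x).
\]

\begin{lemma}
\label{lem:loop}
For all $M\ge1$ and $r\ge3$,
\begin{equation}
\sum_{M\le m<2M}w_m\prec\frac MV+\frac{M^{2-d/2}}{r^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G=G_z$ with $z=\mu^{-1}e^{-1/M}$, and let $\rho(x)=1\wedge(|x|^2/r^2)$. By (F1) and (F2), $\|G\|_1\prec M$ and $\sum_x|x|^2G(x)\prec M^2$. With (F3) and $|\hat G|\le\|G\|_1$, this gives
\begin{equation}
\label{e:Gbds}
\|\rho G\|_1\prec M\wedge\frac{M^2}{r^2},\qquad
|\hat G(k)|\prec\frac{M}{1+M|k|^2}\quad(k\in\Lambda).
\end{equation}

There are $\binom{m+d}{d}\ge m^d/d!$ ways to cut an $m$-step walk into $d+1$ consecutive pieces, with pieces of length zero allowed. Applying \eqref{e:sub} to each of them and summing, we get
\begin{equation}
\label{e:many}
\sum_{m\ge0}\binom{m+d}{d}z^mc_m(x)\le G^{*(d+1)}(x).
\end{equation}
Also, $\rho(x_0+\dots+x_d)\le(d+1)\sum_j\rho(x_j)$. This is trivial if some $|x_j|\ge r$, and otherwise follows from the Cauchy--Schwarz inequality. Hence $\rho\,G^{*(d+1)}\le(d+1)^2(\rho G)*G^{*d}$.

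Now multiply \eqref{e:many} by $\rho(x)$ and sum over $x\in r\Z^d$. We have $\rho=1$ on $r\Z^d\setminus\{0\}$, and $z^m\ge e^{-2}\mu^{-m}$ for $m<2M$. Therefore, by \eqref{e:poisson},
\begin{equation}
\label{e:key}
M^d\sum_{M\le m<2M}w_m
\prec\sum_{x\in r\Z^d}\big((\rho G)*G^{*d}\big)(x)
\le\|\rho G\|_1\,\frac1V\sum_{k\in\Lambda}|\hat G(k)|^d.
\end{equation}
By \eqref{e:Gbds}, the inequality $(1+M|k|^2)^d\ge\prod_{j=1}^d(1+Mk_j^2)$, and comparison with an integral,
\[
\frac1V\sum_{k\in\Lambda}|\hat G(k)|^d
\prec M^d\bigg(\frac1r\sum_{j\in\Z}\frac1{1+M(2\pi j/r)^2}\bigg)^d
\le M^d\Big(\frac1r+\frac1{\sqrt M}\Big)^d.
\]
Inserting this and the first bound of \eqref{e:Gbds} into \eqref{e:key} yields
\[
\sum_{M\le m<2M}w_m
\prec\Big(M\wedge\frac{M^2}{r^2}\Big)\Big(\frac1V+\frac1{M^{d/2}}\Big)
\le\frac MV+\frac{M^{2-d/2}}{r^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tv}]
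Let $\Acal$ be the set of $\omega\in\Wcal_n$ such that $\omega(t)-\omega(s)\in r\Z^d\setminus\{0\}$ for some $s<t$. For a given pair $s<t$, this event has $\P_n$-probability $\prec w_{t-s}$, by \eqref{e:cut} and (F1). Moreover $w_m=0$ for $m<r$. We take a union bound and apply Lemma~\ref{lem:loop} to those $M=r,2r,4r,\dots$ that are at most $n$. Since $d>4$, the geometric sums give
\begin{equation}
\P_n(\Acal)\prec n\sum_{r\le m\le n}w_m
\prec n\Big(\frac nV+\frac{r^{2-d/2}}{r^2}\Big)
=\frac{n^2}V+\frac n{V^{1/2}}.
\end{equation}
The torus weight of $\omega\bmod r$ is at most the weight of $\omega$, with equality when $\omega\notin\Acal$. Thus $c_n^\T\le c_n$, and $\P_n^\T(\omega)\ge\P_n(\omega)$ for $\omega\notin\Acal$. It follows that
\[
\sum_\omega\big|\P_n^\T(\omega)-\P_n(\omega)\big|
=2\sum_\omega\big(\P_n(\omega)-\P_n^\T(\omega)\big)_+
\le2\,\P_n(\Acal).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
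\label{sec:proof}

For $\omega\in\Wcal_n$, let $Y^{(n)}$ be the path in $\R^d$ that interpolates linearly between the values $Y^{(n)}_{j/r^2}=\omega(j)/r$ and is constant after time $n/r^2$. Then $X^{(n)}=Y^{(n)}\bmod1$. As $n=o(V^{1/2})$, Proposition~\ref{prop:tv} gives
\[
\E_n^\T f(X^{(n)})-\E_nf(Y^{(n)}\bmod1)\to0.
\]
Reduction modulo $1$ is a continuous map on paths, so it suffices to show that $Y^{(n)}$ converges in law to $B$ on $[0,T]$ under $\P_n$. For this it is enough to prove convergence on $[0,S]$ for each finite $S\in(0,T]$ (for $T=\infty$, see \cite[Proposition~16.6]{Kall02}).

Fix such an $S$, and put
\[
\tau(t)=\lfloor r^2t\rfloor\wedge n,\qquad Z_t=\omega(\tau(t))/r.
\]
Then $|Y_t^{(n)}-Z_t|\le1/r$, and $\tau(t)/r^2\to t$ for every $t\in[0,S]$.

\subsubsection{Finite-dimensional distributions}

Let $\theta=(\theta_1,\dots,\theta_L)$ be a list of vectors in $\R^d$, of any length $L\ge0$. Define
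\[
e_\theta(\omega)=\exp\Big(i\sum_{j=1}^L\theta_j\cdot\big(\omega(j)-\omega(j-1)\big)\Big),\qquad
\Phi(\theta)=\E_Le_\theta,\qquad
\Psi(\theta)=\exp\Big(-\frac D{2d}\sum_{j=1}^L|\theta_j|^2\Big).
\]
A \emph{jump} of $\theta$ is an index $1\le m<L$ with $\theta_m\ne\theta_{m+1}$.

\begin{lemma}
\label{lem:fdd}
Fix $R>0$. Let $\eps_N(r)$ be the supremum of $|\Phi(\theta)-\Psi(\theta)|$ over the lists of all lengths that have at most $N$ jumps and satisfy $\max_j|\theta_j|\le R/r$ and $\sum_j|\theta_j|^2\le R$. Then $\eps_N(r)\to0$ as $r\to\infty$, for every $N\ge0$.
\end{lemma}

\begin{proof}
We use induction on $N$, and allow constants to depend on $R$. For a constant list $\theta=(v,\dots,v)$, we have $\Phi(\theta)=\E_Le^{iv\cdot\omega(L)}$ and $L|v|^2\le R$. Given $\delta>0$, (F2) provides $L_0$, independent of $r$, such that $|\Phi(\theta)-\Psi(\theta)|\le\delta$ when $L\ge L_0$. When $L<L_0$, both $\Phi(\theta)$ and $\Psi(\theta)$ equal $1+O(L_0/r)$. Hence $\eps_0(r)\to0$.

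Now let $N\ge1$ and let $\theta$ be a list as in the statement, with a jump at $m$. Apply \eqref{e:KJK} to $K[0,L]$ at this $m$. Each pair $a,b$ splits $\theta$ into consecutive lists $\theta',\theta'',\theta'''$ of lengths $a$, $\ell=b-a$ and $L-b$. Multiply \eqref{e:KJK} by $(e_\theta-\Psi(\theta))/c_L$ and sum over the three pieces of the walk. The result is
\begin{equation}
\label{e:split}
\Phi(\theta)-\Psi(\theta)
=\sum_{a,b}\frac{c_ac_{L-b}}{c_L}\sum_{\omega\in\Wcal_\ell}J[0,\ell]
\Big(\Phi(\theta')\,e_{\theta''}(\omega)\,\Phi(\theta''')-\Psi(\theta')\Psi(\theta'')\Psi(\theta''')\Big).
\end{equation}
The lists $\theta'$ and $\theta'''$ have at most $N-1$ jumps each, and inherit the two size bounds. Both $e_{\theta''}(\omega)$ and $\Psi(\theta'')$ equal $1+O(\ell/r)$. All six factors in the bracket have modulus at most $1$, so the bracket has modulus $\prec\eps_{N-1}(r)+(1\wedge\frac\ell r)$. At most $\ell+1$ pairs $a,b$ have $b-a=\ell$, and $c_ac_{L-b}/c_L\prec\mu^{-\ell}$ by (F1). Since lists without a jump are covered by $\eps_{N-1}(r)$, we obtain from (F4) that
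\[
\eps_N(r)\prec\eps_{N-1}(r)+\sum_{\ell\ge0}(\ell+1)\,p_\ell\Big(1\wedge\frac\ell r\Big).
\]
The first term tends to $0$ by induction, and the second by (F4) and dominated convergence.
\end{proof}

Let $0=t_0<t_1<\dots<t_N\le S$ and $u_1,\dots,u_N\in\R^d$. Take the list of length $n$ with $\theta_j=u_q/r$ for $\tau(t_{q-1})<j\le\tau(t_q)$, and $\theta_j=0$ for $j>\tau(t_N)$. It has at most $N$ jumps and satisfies the bounds of Lemma~\ref{lem:fdd} for some $R$ independent of $r$. Consequently
\[
\E_n\exp\Big(i\sum_{q=1}^Nu_q\cdot(Z_{t_q}-Z_{t_{q-1}})\Big)
=\Psi(\theta)+o(1)
\to\exp\Big(-\frac D{2d}\sum_{q=1}^N|u_q|^2(t_q-t_{q-1})\Big).
\]
The finite-dimensional distributions of $Z$, and hence those of $Y^{(n)}$, therefore converge to those of $B$.

\subsubsection{Tightness}

We use the following case of \cite[Theorem~13.5]{Bill99}. Suppose that real c\`adl\`ag processes $\xi^{(r)}$ on $[0,S]$ converge in finite-dimensional distributions to a continuous process, and that
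\[
\E\big[|\xi^{(r)}_t-\xi^{(r)}_s|^2\,|\xi^{(r)}_u-\xi^{(r)}_t|^2\big]\le C(u-s)^2\qquad(s\le t\le u)
\]
with $C$ independent of $r$. Then they converge to it in law in the Skorokhod topology.

For $s\le t\le u$, \eqref{e:cut} and (F2) give
\begin{equation}
\E_n\big[|Z_t-Z_s|^2\,|Z_u-Z_t|^2\big]
\prec r^{-4}\big(\tau(t)-\tau(s)\big)\big(\tau(u)-\tau(t)\big)
\le(u-s)^2.
\end{equation}
For the last inequality, note that if the product is nonzero then $2\le\tau(u)-\tau(s)\le r^2(u-s)+1$, so that $\tau(u)-\tau(s)\le2r^2(u-s)$.

Thus each coordinate of $Z$, and hence of $Y^{(n)}$, converges in law to the corresponding coordinate of $B$ in the Skorokhod topology. On continuous paths this topology is the uniform one. The coordinates of $Y^{(n)}$ are therefore tight in the uniform topology, and so is $Y^{(n)}$. Its finite-dimensional distributions identify the limit as $B$ on $[0,S]$, which proves Theorem~\ref{thm:main}.\qed

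\end{document}
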